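# A Short Proof of the Smallest Singular Value Bound for a Shifted Random Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the sum of an $n\times n$ matrix $R_n$ with i.i.d. centered subgaussian entries of variance one and a fixed matrix $M$ with $\|M\|\le K\sqrt n$, where $K\ge1$. We give a short proof that $\mathbb P(s_n(R_n+M)\le t)\le C(K^2\sqrt n\,t+e^{-cn/K^2})$. The case $K=n^{\gamma-1/2}$ is a theorem of Dong, and the case $K=1$ is the theorem of Rudelson and Vershynin. The main step is a single union bound over integer vectors, grouped by their $\ell_1$ norm.

## 1. Introduction

### 1.1. Smallest Singular Value of Random Square Matrices

The smallest singular value $s_n(A)=\min_{\|x\|_2=1}\|Ax\|_2$ of an $n\times n$ matrix $A$ is its distance from the singular matrices. Edelman [2] proved that $\mathbb P(s_n(R_n)\le t)\le\sqrt n\,t$ when $R_n$ has independent standard Gaussian entries. For i.i.d. centered subgaussian entries of variance one, Rudelson and Vershynin [13] obtained
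$$\mathbb P(s_n(R_n)\le t)\le C\sqrt n\,t+Ce^{-cn}.$$
Their proof measures the arithmetic structure of a vector by its least common denominator (LCD), and builds a net on each level set of the LCD. Livshyts, Tikhomirov and Vershynin [11] extended the bound to inhomogeneous matrices. For random signs, He and Cheng [7] and Gong [5] recently showed that the coefficient of $\sqrt n\,t$ can be taken to be one.

### 1.2. Smoothed Analysis

In smoothed analysis one studies $R_n+M$ for a fixed matrix $M$. With Gaussian noise, Sankar, Spielman and Teng [14] proved the bound $C\sqrt n\,t$ for every $M$. Tao and Vu [15] treated general noise and shifts of polynomial norm, with polynomially small failure probability. They also showed that some dependence on $M$ is unavoidable. Jain [9] allowed much larger shifts and much smaller probabilities, with a weaker dependence on $t$. Jain, Sah and Sawhney [10] recovered the Rudelson–Vershynin bound when a fixed proportion of the singular values of $M$ are $O(\sqrt n)$.

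The following result assumes only a bound on $\|M\|$.

**Theorem 1.1** (Dong [1, Theorem 1.2]). *Let the entries of $R_n$ be independent copies of a centered subgaussian real random variable of variance one. There are $C,c>0$ and $n_0$ such that for all $n>n_0$, $1/2<\gamma<1$, $\epsilon\ge0$ and $\|M\|\le n^\gamma$,*
$$\mathbb P\big(s_n(R_n+M)\le\epsilon n^{-\gamma}\big)\le C\big(n^{\gamma-1/2}\epsilon+\exp(-cn^{2-2\gamma})\big).$$

Our purpose is to give a simpler proof of this theorem.

### 1.3. Main Result

We prove it in the following form.

**Theorem 1.2** (Invertibility on the Whole Sphere). *Let $\xi$ be a real random variable with $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb P(|\xi|>u)\le2e^{-u^2/L^2}$ for all $u>0$. Let $R_n$ be an $n\times n$ matrix of independent copies of $\xi$. Let $K\ge1$, and let $M$ be a fixed real $n\times n$ matrix with $\|M\|\le K\sqrt n$. Then for all $t\ge0$,*
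$$\mathbb P\big(s_n(R_n+M)\le t\big)\le C\big(K^2\sqrt n\,t+e^{-cn/K^2}\big),$$
*where $C,c>0$ depend only on $L$.*

Theorem 1.1 is the case $K=n^{\gamma-1/2}$, $t=\epsilon n^{-\gamma}$, and the constants do not depend on $\gamma$. The intermediate estimate [1, Theorem 6.10] has a factor $n^{\gamma-1/2}$ in front of the exponential, which cannot be absorbed when $n^{2-2\gamma}=o(\log n)$. No such factor arises here.

### 1.4. Overview of the Argument

Let $A'$ be $R_n+M$ with one row deleted. As in [13], the main task is to show that no multiple of a null vector of $A'$, within a long range, lies close to $\mathbb Z^n$. In [1] this is done with a logarithmic LCD of a suitably truncated vector, a decomposition into level sets, and a product of three nets on each level set. We replace these by two observations.

The first concerns a *shortest* integer vector $p$ with $\|p\|_2\ge\sqrt n$ and $\|A'p\|_2\le\eta n$, where $\eta$ is a small constant. Its multiples $\theta p$ with $2\sqrt n/\|p\|_2\le\theta\le1/2$ stay away from $\mathbb Z^n$, because otherwise rounding would give a shorter such vector. So only integer vectors with this property enter the union bound.

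The second is that the $\ell_1$ norm controls both sides of that union bound. In the relevant range, a fixed such vector with $\|p\|_1=m$ satisfies $\|A'p\|_2\le\eta n$ with probability at most $(C\eta n/m)^{n-1}$. There are at most $(Cm/n)^{n-1}$ integer vectors with this norm. The powers of $m$ cancel and $K$ does not appear. In particular, large and small coordinates need no separate treatment.

The other ideas come from earlier work.

- The separate treatment of sparse vectors and the averaging over rows in Section 6 are from [13]. The minimality of $p$ plays the role of the infimum that defines the LCD there.
- The net for sparse vectors is adapted to $M$ as in [10] and [1, Lemma 5.1].
- Reducing invertibility to integer vectors by rounding is the approach of Jain [8, 9], who then uses counting results from inverse Littlewood–Offord theory.
- The Fourier estimates follow Esseen [3], Halász [6] and Friedland and Sodin [4]; see also [9, Section 2]. Lemma 3.2 is a variant of a classical convexity argument, used in [15, Section 6] with the squares of the coordinates as weights.

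Everything we need is proved below, apart from two textbook facts stated in Section 2.

## 2. Notation

We work under the hypotheses of Theorem 1.2 and write $A_n=R_n+M$. We assume $n\ge2$, since the case $n=1$ holds once $C$ is large. The matrix $A'=R'+M'$ is obtained from $A_n$ by deleting any one fixed row. The symbol $\|\cdot\|$ is the operator norm, and $\operatorname{dist}$ is Euclidean distance. All constants depend only on $L$. The constants $C,c$ may change from line to line, and all others are fixed once chosen.

We use two standard facts.

**(F1)** There is $C_0\ge1$ such that $\mathbb P(\|R_n\|>C_0\sqrt n)\le2e^{-n}$ [16, Theorem 4.4.5].

**(F2)** For $0<\epsilon<1$, the unit sphere of any $k$-dimensional normed space contains an $\epsilon$-net with at most $(3/\epsilon)^k$ points [12, Lemma 2.6].

## 3. Small Ball Probability

Let $\bar\xi$ be the difference of two independent copies of $\xi$. Fix a constant $b\ge2$ with $\mathbb E\bar\xi^4\le b^2/2$, and put $a=2/b^2$. Since
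$$2=\mathbb E\bar\xi^2\le1+b^2\,\mathbb P(1\le|\bar\xi|\le b)+b^{-2}\,\mathbb E\bar\xi^4,$$
we have $\mathbb P(1\le|\bar\xi|\le b)\ge a/4$.

Let $z$ have the law of $|\bar\xi|$ conditioned on $1\le|\bar\xi|\le b$. Let $g$ have density $e^{-\pi u^2}$. We take $z$, $g$ and $R_n$ independent, and set $\zeta=zg$. The density $f(u)=\mathbb E[z^{-1}e^{-\pi u^2/z^2}]$ of $\zeta$ and its tail satisfy
$$b^{-1}e^{-\pi u^2}\le f(u)\le1,\qquad\mathbb P(|\zeta|>u)\le2e^{-au^2}\quad(u>0).\tag{3.1}$$
For $x\in\mathbb R^n$ and $s>0$, define
$$Q(x,s)=\mathbb E\exp\big(-a\operatorname{dist}(\zeta x/s,\mathbb Z^n)^2\big).$$
Every small ball estimate in this paper comes from the next inequality.

**Lemma 3.1** (Fourier Bound). *Let $W$ consist of $r$ fixed rows of $A_n$. For all $x\in\mathbb R^n$ and $s,\lambda>0$,*
$$\mathbb P(\|Wx\|_2\le\lambda s)\le e^{\pi\lambda^2}Q(x,s)^r.$$

*Proof.* Let $\varphi(u)=\mathbb Ee^{2\pi iu\xi}$. The inequalities $y\le e^{(y^2-1)/2}$ and $|\sin\pi y|\ge2\operatorname{dist}(y,\mathbb Z)$ give
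$$|\varphi(u)|\le\exp\big(-\mathbb E\sin^2(\pi u\bar\xi)\big)\le\exp\big(-a\,\mathbb E\operatorname{dist}(uz,\mathbb Z)^2\big).$$
Let $X$ be a row of $A_n$. We use the identity $e^{-\pi y^2}=\mathbb E_ge^{2\pi igy}$, in which the shift contributes only a factor of modulus one. This gives
$$\mathbb Ee^{-\pi\langle X,x\rangle^2/s^2}\le\mathbb E_g\prod_{j=1}^n|\varphi(gx_j/s)|\le\mathbb E_g\exp\big(-a\,\mathbb E_z\operatorname{dist}(zgx/s,\mathbb Z^n)^2\big)\le Q(x,s),$$
where the last step is Jensen's inequality. The rows are independent, so $\mathbb Ee^{-\pi\|Wx\|_2^2/s^2}\le Q(x,s)^r$. Markov's inequality finishes the proof. $\square$

The contribution of low frequencies to $Q$ can be bounded for every vector.

**Lemma 3.2** (Low Frequencies). *Let $x\ne0$, $\theta_0=2\sqrt n/\|x\|_2$ and $C_1=5\sqrt{\pi/a}$. Then*
$$\int_{-\theta_0}^{\theta_0}\exp\big(-a\operatorname{dist}(\theta x,\mathbb Z^n)^2\big)\,d\theta\le\frac{C_1\sqrt n}{\|x\|_1}.$$

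*Proof.* By scaling, assume $\|x\|_1=1$. Put $w_j=|x_j|$, and let all sums run over the indices with $w_j>0$. The function $h_j(u)=\exp(-a\operatorname{dist}(u,\mathbb Z)^2/w_j)$ has period one, and its integral over a period is at most $\sqrt{\pi w_j/a}$. Since $\sum_jw_j=1$, convexity of the exponential gives
$$\exp\big(-a\operatorname{dist}(\theta x,\mathbb Z^n)^2\big)\le\sum_jw_jh_j(\theta w_j).$$
Hence the integral in the lemma is at most
$$\sum_j\int_{-\theta_0w_j}^{\theta_0w_j}h_j(u)\,du\le\sqrt{\frac\pi a}\sum_j(2\theta_0w_j+1)\sqrt{w_j}\le\sqrt{\frac\pi a}\,\big(2\theta_0\|x\|_2+\sqrt n\big)=C_1\sqrt n.$$
The second inequality is Cauchy–Schwarz. $\square$

For the higher frequencies we need an assumption on $x$.

**Definition 3.3** (Nonresonant Vector). Let $\alpha,T>0$. A vector $x\ne0$ is *$(\alpha,T)$-nonresonant* if
$$\operatorname{dist}(\theta x,\mathbb Z^n)\ge\alpha\quad\text{whenever}\quad2\sqrt n/\|x\|_2\le\theta\le T.$$
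This range of $\theta$ is allowed to be empty.

**Lemma 3.4** (Small Ball Probability by the $\ell_1$ Norm). *If $x$ is $(\alpha,T)$-nonresonant and $s\ge\alpha/T$, then*
$$Q(x,s)\le C_1\Big(\frac{s\sqrt n}{\|x\|_1}+e^{-a\alpha^2}\Big).$$

*Proof.* Split the expectation according to the size of $\theta=\zeta/s$. By (3.1), the density of $\theta$ is at most $s$. So the range $|\theta|\le\theta_0$ contributes at most $C_1s\sqrt n/\|x\|_1$, by Lemma 3.2. The range $\theta_0<|\theta|\le T$ contributes at most $e^{-a\alpha^2}$, by nonresonance. The range $|\theta|>T$ has probability at most $2e^{-as^2T^2}\le2e^{-a\alpha^2}$. Finally, $C_1\ge3$. $\square$

## 4. Invertibility for Compressible Vectors

We show that a vector which $A'$ nearly annihilates cannot be close to a sparse vector. This is the only place where a net is constructed.

**Lemma 4.1** (Invertibility for Compressible Vectors). *There are constants $\beta,\delta,c_1\in(0,1)$ such that, with probability at least $1-3e^{-c_1n}$, the following hold:*

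*(i) $\|A'\|\le2C_0K\sqrt n$;*

*(ii) every unit vector $x$ with $\|A'x\|_2\le\beta\sqrt n$ has more than $\delta n$ coordinates with $|x_j|\ge\beta/(K\sqrt n)$.*

*Proof.* Fix $x\ne0$. If $1/4\le|\zeta|\le1/2$, then $\operatorname{dist}(\zeta x/\|x\|_2,\mathbb Z^n)=|\zeta|\ge1/4$. By (3.1) this event has probability bounded below, so $Q(x,\|x\|_2)\le e^{-c}$. Apply Lemma 3.1 with $r=n-1\ge n/2$ and $\lambda=\mu\sqrt n$. For small enough constants $\mu,c_1\in(0,1)$, we get
$$\mathbb P\big(\|A'x\|_2\le\mu\sqrt n\,\|x\|_2\big)\le e^{-2c_1n}.\tag{4.1}$$

Put $\kappa=\mu/(6C_0)$, and consider the norm $N(x)=\|x\|_2+\|M'x\|_2/\sqrt n$. For each set $I$ of $\lfloor\delta n\rfloor$ coordinates, use (F2) to choose a $(\kappa/C_0)$-net of $\{x\in\mathbb R^I:N(x)=1\}$ in the norm $N$. If $\delta$ is a small enough constant, these nets contain in total at most
$$\binom n{\lfloor\delta n\rfloor}\Big(\frac{3C_0}\kappa\Big)^{\lfloor\delta n\rfloor}\le\Big(\frac{3eC_0}{\kappa\delta}\Big)^{\delta n}\le e^{c_1n}$$
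points. By (F1) and (4.1), with probability at least $1-3e^{-c_1n}$ we have $\|R'\|\le C_0\sqrt n$, and $\|A'x\|_2>\mu\sqrt n\,\|x\|_2$ at every net point $x$. We work on this event, on which (i) holds.

For every $x\in\mathbb R^n$, the triangle inequality gives
$$\|A'x\|_2\le C_0\sqrt n\,N(x),\qquad\sqrt n\,N(x)\le\|A'x\|_2+2C_0\sqrt n\,\|x\|_2.$$
At a net point, the second inequality yields $\sqrt n\le(3C_0/\mu)\|A'x\|_2$, that is, $\|A'x\|_2\ge2\kappa\sqrt n$. Approximating by net points and using the first inequality, we obtain
$$\|A'y\|_2\ge\kappa\sqrt n\,N(y)\ge\kappa\sqrt n\,\|y\|_2$$
for every $y$ with at most $\delta n$ nonzero coordinates.

Now set $\beta=\kappa/(8C_0)$. Suppose that a unit vector $x$ has at most $\delta n$ coordinates with $|x_j|\ge\beta/(K\sqrt n)$. Let $y$ keep these coordinates and be zero elsewhere. Then $\|x-y\|_2\le\beta/K\le1/2$, and therefore
$$\|A'x\|_2\ge\tfrac12\kappa\sqrt n-2C_0\beta\sqrt n=2C_0\beta\sqrt n>\beta\sqrt n.$$
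This proves (ii). $\square$

We call $A'$ *regular* if it satisfies (i) and (ii).

## 5. Invertibility for Integer Vectors

Let $\eta\in(0,\beta]$ be a constant, to be fixed in Lemma 5.2. Set
$$\alpha=\frac{\eta\sqrt n}{4C_0K},\qquad D=\eta\sqrt n\,e^{a\alpha^2},$$
and consider the random set
$$\Lambda=\big\{p\in\mathbb Z^n:\ \|p\|_2\ge\sqrt n,\ \|A'p\|_2\le\eta n\big\}.$$
We will apply the next lemma twice, first to a shortest element of $\Lambda$ and then to a null vector of $A'$.

**Lemma 5.1** (Rounding). *Suppose $A'$ is regular. Let $x\ne0$ and $T>0$ satisfy $T\|A'x\|_2\le\eta n/2$. If $\Lambda$ contains no vector of Euclidean length less than $2T\|x\|_2$, then $x$ is $(\alpha,T)$-nonresonant.*

*Proof.* Otherwise there are $\theta$ with $2\sqrt n/\|x\|_2\le\theta\le T$ and $q\in\mathbb Z^n$ with $\|q-\theta x\|_2<\alpha\le\sqrt n$. Then $\sqrt n\le\|q\|_2<2T\|x\|_2$, and
$$\|A'q\|_2\le T\|A'x\|_2+2C_0K\sqrt n\,\alpha\le\eta n.$$
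So $q\in\Lambda$, which contradicts the hypothesis. $\square$

**Lemma 5.2** (Invertibility for Integer Vectors). *If the constant $\eta$ is small enough, then*
$$\mathbb P\big(A'\text{ is regular and }\Lambda\text{ contains a vector }p\text{ with }\|p\|_2\le D\big)\le e^{-n}.$$

*Proof.* Suppose the event occurs, and let $p$ be an element of $\Lambda$ of least Euclidean length. By Lemma 5.1 with $x=p$ and $T=1/2$, the vector $p$ is $(\alpha,1/2)$-nonresonant. Also $\|A'p\|_2\le\eta n\le\beta\sqrt n\,\|p\|_2$, so by (ii) it has more than $\delta n$ nonzero coordinates. Hence $p$ belongs to the deterministic set
$$\mathcal P=\big\{p\in\mathbb Z^n:\ p\text{ is }(\alpha,1/2)\text{-nonresonant and }\delta n<\|p\|_1\le\sqrt n\,D\big\}.$$
It therefore suffices to bound $\sum_{p\in\mathcal P}\mathbb P(\|A'p\|_2\le\eta n)$.

Fix $p\in\mathcal P$ and let $m=\|p\|_1$. By the definition of $D$, we have $e^{-a\alpha^2}\le\eta n/m$. Lemma 3.4 applies with $s=\eta\sqrt n\ge2\alpha$ and gives $Q(p,s)\le2C_1\eta n/m$. Lemma 3.1 with $\lambda=\sqrt n$ then gives
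$$\mathbb P(\|A'p\|_2\le\eta n)\le e^{\pi n}\Big(\frac{2C_1\eta n}m\Big)^{n-1}.$$
For $m>\delta n$, the number of integer vectors with $\ell_1$ norm $m$ is at most
$$2^n\binom{m+n-1}{n-1}\le2^n\Big(\frac{e(m+n-1)}{n-1}\Big)^{n-1}\le2^n\Big(\frac{4em}{\delta n}\Big)^{n-1}.$$
The integer $m$ takes at most $\sqrt n\,D\le ne^n\le e^{2n}$ values. Multiplying these three bounds, we obtain
$$\sum_{p\in\mathcal P}\mathbb P(\|A'p\|_2\le\eta n)\le(2e^{\pi+2})^n\Big(\frac{8eC_1\eta}\delta\Big)^{n-1}.$$
Choose $\eta\le\beta$ so that $8eC_1\eta/\delta\le(2e^{\pi+3})^{-2}$. Since $2(n-1)\ge n$, the right side is at most $e^{-n}$. $\square$

We can now estimate the distance from one row to the span of the others.

**Lemma 5.3** (Small Ball Probability for the Random Normal). *Let $X$ be the deleted row. Let $v$ be a unit vector with $A'v=0$, chosen as a measurable function of $A'$. Then for all $s\ge0$,*
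$$\mathbb P(|\langle X,v\rangle|\le s)\le C\big(Ks+e^{-cn/K^2}\big).$$

*Proof.* By Lemmas 4.1 and 5.2, with probability at least $1-4e^{-c_1n}$ the matrix $A'$ is regular and $\Lambda$ contains no vector of length at most $D$. Condition on such an $A'$. This fixes $v$ and does not change the law of $X$.

By Lemma 5.1, $v$ is $(\alpha,D/2)$-nonresonant. By (ii), $\|v\|_1\ge\delta\beta\sqrt n/K$. Put
$$s_0=\frac{2\alpha}D=\frac{e^{-a\alpha^2}}{2C_0K}.$$
Lemma 3.1 with $r=\lambda=1$ and Lemma 3.4, both at scale $s+s_0$, give
$$\mathbb P\big(|\langle X,v\rangle|\le s\mid A'\big)\le e^\pi C_1\Big(\frac{K(s+s_0)}{\delta\beta}+e^{-a\alpha^2}\Big)\le C\big(Ks+e^{-a\alpha^2}\big).$$
Since $a\alpha^2$ is a constant multiple of $n/K^2$ and $K\ge1$, adding the exceptional probability $4e^{-c_1n}$ proves the lemma. $\square$

## 6. Invertibility on the Whole Sphere

*Proof of Theorem 1.2.* We may assume $t\le\beta\sqrt n$, since otherwise the bound is trivial for $C\ge1/\beta$. Let $X_1,\dots,X_n$ be the rows of $A_n$. For each $j$, let $v_j$ be a unit vector orthogonal to all rows other than $X_j$, chosen as a measurable function of those rows.

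The matrix $A_n^T$ satisfies the same hypotheses as $A_n$. Let $\mathcal G$ be the event that $A_n^T$ with its last row deleted is regular. By Lemma 4.1, $\mathbb P(\mathcal G^c)\le3e^{-c_1n}$.

Suppose that $\mathcal G$ occurs and $s_n(A_n)\le t$. Choose a unit vector $y$ with $\|A_n^Ty\|_2\le t$. Deleting a row cannot increase this norm, so by (ii) more than $\delta n$ indices satisfy $|y_j|\ge\beta/(K\sqrt n)$. Since $A_n^Ty=\sum_iy_iX_i$, for every $j$ we have
$$|y_j|\,|\langle X_j,v_j\rangle|=|\langle A_n^Ty,v_j\rangle|\le t.$$
Thus more than $\delta n$ indices satisfy $|\langle X_j,v_j\rangle|\le K\sqrt n\,t/\beta$. Markov's inequality and Lemma 5.3 now yield
$$\begin{aligned}\mathbb P(s_n(A_n)\le t)&\le3e^{-c_1n}+\frac1{\delta n}\sum_{j=1}^n\mathbb P\Big(|\langle X_j,v_j\rangle|\le\frac{K\sqrt n\,t}\beta\Big)\\&\le C\big(K^2\sqrt n\,t+e^{-cn/K^2}\big).\qquad\square\end{aligned}$$
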